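# A short proof that Kolmogorov–Loveland strategies lose the betting game on open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrović proved that one can enumerate open sets of arbitrarily small measure, each containing a sequence on which every Kolmogorov–Loveland betting strategy stays below a computable bound depending only on the strategy. We give a short, self-contained proof. We split an interval into blocks and prescribe the parity of each block. If the strategies come to read some block noticeably more often than they had read the whole interval, we start again inside that block. The analysis needs only Ville's inequality, one averaging step and union bounds. It also lowers the capital bounds from doubly to singly exponential in the index of the strategy.

## 1. Introduction

Let $\lambda$ be the uniform measure on $\{0,1\}^{\mathbb N}$. A *betting strategy* is a finite or infinite tree of binary strings, with root $\varepsilon$, in which every node $v$ is a leaf or has both children $v0,v1$. Each inner node $v$ queries a position $p(v)$ that none of its proper ancestors queries. Each node carries a real *capital* $c(v)\ge 0$, where
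$$c(\varepsilon)=1,\qquad c(v0)+c(v1)=2c(v).$$
The *run* on a sequence $x$ starts at the root and moves from an inner node $v$ to its child $vb$, where $b=x_{p(v)}$.

A *Kolmogorov–Loveland (KL) strategy* [4] is one for which $p$ and $c$ are partial computable, the values of $c$ being computable reals. This is the definition in [1], where the mass $2^{-|v|}c(v)$ is specified in place of the capital. Number all programs for pairs $(p,c)$ by $i=1,2,\dots$.

We prove the main theorem of Petrović [1] in the following form.

**Theorem 1.** *There is an algorithm that, given $k$, enumerates an open set $U_k$ with $\lambda(U_k)<2^{-k}$ and the following property. There is a sequence $x\in U_k$ such that, for every $i$, if program $i$ defines a KL strategy, then its capital on $x$ never exceeds $2^{i+3}$.*

In particular, the supremum of the capital is strictly below the computable bound $2^{i+3}+1$. As in [1], the sets are uniform in $k$, the bounds do not depend on $k$, and one sequence defeats all strategies, including the partial ones. The version for the two-player game of [1] is Corollary 3 below.

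**Previous work.** The proof in [1] prescribes the number of ones on a set of positions modulo a large integer. It needs a reduction to strategies with savings, binomial estimates giving approximate independence, and an iterated thinning argument for runs that have read nearly all of the set. Its bound for the $i$th strategy is $2^{2^{i+5}+2}$.

Liu and Meng [2] have since proved that some KL-random sequence is not Martin-Löf random; see Kjos-Hanssen [3] for consequences. Their theorem gives a single sequence for all $k$, though it does not assert bounds computable from a strategy's program. Its proof uses a normalization of wagers, a weak-limit argument in $L^2$, and a probabilistic construction of sparse systems of parity equations. We do not reprove that separation. I know of no other route to Petrović's theorem in the literature.

**What is new.** The contribution is a simpler proof, with the smaller bounds as a by-product. The main new step is to let *one partition of an interval supply both the parity constraints and the candidates for the next interval*. A second simplification is to estimate the probability of ever reaching the capital bound, instead of the expected final capital. Together these remove the savings reduction, the binomial estimates and the thinning argument.

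The outer plan is Petrović's: pass to smaller sets of positions, measure progress by how often the current set has been read completely, and handle large indices by a union bound. Parity constraints are used in [2], and Lemma 2 below is a simple case of an observation in [2, Section 3]. Everything we use is proved here.

**The idea.** Split an interval $I$ into $n$ blocks and announce their parities. This costs measure $2^{-n}$. A run that has already read all of $I$ is too late to profit from the announcement, and a run that never finishes a block cannot detect it. If the remaining runs have noticeable probability, then some block gets read completely more often than $I$ had been, and we move into that block. Against $n$ strategies this can happen only $O(n^2)$ times.

## 2. Preliminaries

For a node $v$, let $[v]$ be the set of sequences whose run visits $v$. We say that $v$ *has read* the positions queried by its proper ancestors. The set $[v]$ is obtained by fixing exactly those bits, so $\lambda[v]=2^{-|v|}$.

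### Rounding and stopping

We round the capital to rationals in the standard way (cf. [5]), rescale it so that the target is $1$, and stop when the target is reached.

For program $i$, put $d(\varepsilon)=2^{-i-2}$. For $v\ne\varepsilon$, use the program's approximation to $c(v)$ to compute a rational $d(v)$ with
$$c(v)+2^{-|v|-1}\ \le\ 2^{i+3}d(v)\ \le\ c(v)+2^{-|v|}.$$
If the program defines a strategy, these inequalities also hold at the root, and they imply
$$d(v0),\,d(v1)\ge0,\qquad d(v0)+d(v1)\le 2d(v). \tag{1}$$

Enumerate a tree $T_i$, starting from its root. Give a node $v$ with $d(v)<1$ its two children once $p(v)$, $d(v0)$ and $d(v1)$ have been computed, provided that $v$ has not read $p(v)$ and that (1) holds. These provisos are decidable, and they matter only for programs that do not define strategies.

Call a node *winning* if $d(v)\ge1$. Winning nodes are leaves. Let $W_i$ be the set of sequences whose run in $T_i$ reaches a winning node. If program $i$ defines a strategy and $x\notin W_i$, then the strategy's whole run on $x$ lies in $T_i$, and $c(v)<2^{i+3}$ along it. **It therefore suffices to make $U_k$ contain a point outside $\bigcup_i W_i$.**

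### Ville's inequality

By (1), the quantity $d(v)\lambda[v]$ at a node is at least the sum of the same quantities at its children. So for any set $Z$ of pairwise incomparable nodes of $T_i$ extending $v$,
$$\sum_{w\in Z}d(w)\lambda[w]\le d(v)\lambda[v]. \tag{2}$$
This follows by induction on depth for finite $Z$, and by a limit for infinite $Z$. Taking $Z$ to be the winning nodes extending $v$ gives Ville's inequality [6]:
$$\lambda(W_i\cap[v])\le d(v)\lambda[v],\qquad\text{in particular}\qquad \lambda(W_i)\le 2^{-i-2}. \tag{3}$$

### Parities are invisible until a block is finished

Let $J_1,\dots,J_n$ be disjoint nonempty finite sets of positions, called *blocks*. A *cell* is a set of sequences obtained by prescribing the parity of the number of ones in each block. The $2^n$ cells are clopen, partition the space, and have measure $2^{-n}$ each.

**Lemma 2.** *Let $A_i$ be the set of sequences whose run in $T_i$ reaches a winning node or reads all of some block. Then $\lambda(A_i\cap C)=2^{-n}\lambda(A_i)$ for every cell $C$.*

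*Proof.* Stop each run at the first node that is winning or is about to query the last unread position of some block. Then $A_i$ is the disjoint union of the sets $[v]$ over these stopping nodes. At each such node, every block still has an unread position. So, conditional on $[v]$, the $n$ parities are independent fair bits, and $\lambda([v]\cap C)=2^{-n}\lambda[v]$. Sum over the stopping nodes. ∎

## 3. Proof of Theorem 1

### The algorithm

Given $k$, take the least $n\ge1$ with $4n^2\,2^{-n}<2^{-k}$. We watch only the trees $T_1,\dots,T_n$, regarding nodes of different trees as distinct. At stage $t$ of their enumeration we see $n$ finite trees.

For a finite set $I$ of positions, let $L_t(I)$ be the set of leaves of these finite trees that have read all of $I$, and put
$$r_t(I)=\sum_{v\in L_t(I)}\lambda[v].$$
Thus $r_t(I)$ is the sum, over $i\le n$, of the probability that $T_i$ has read all of $I$ by stage $t$. It is a computable rational in $[0,n]$ and is nondecreasing in $t$.

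Start with $t=0$ and $I=\{1,\dots,n^{4n^2}\}$, and repeat the following round.

1. Split $I$ into $n$ intervals $J_1,\dots,J_n$ of equal length.
2. Among the cells of these blocks, enumerate into $U_k$ one cell $C$ with the largest *score*
$$s(C)=\sum_{v\in L_t(I),\ [v]\subseteq C}\bigl(1-d(v)\bigr)\lambda[v].$$
3. Wait for a stage $t'>t$ and a block $J_j$ such that
$$r_{t'}(J_j)>r_t(I)+\frac1{4n}.$$
If they appear, replace $(I,t)$ by $(J_j,t')$ and begin the next round.

### The set $U_k$ is small

After $m\ge1$ completed rounds we have $m/(4n)<r_t(I)\le n$, so $m<4n^2$. In particular $|I|=n^{4n^2-m}$ is still divisible by $n$, so step 1 is always possible. At most $4n^2$ rounds begin, and the last one waits forever in step 3. Each round enumerates one cell, so
$$\lambda(U_k)\le 4n^2\,2^{-n}<2^{-k}.$$

### The last cell is not covered

Let $I$, $t$, $J_1,\dots,J_n$ and $C$ be those of the last round. Write $r=r_t(I)$ and $L=L_t(I)$, and let $A_i\supseteq W_i$ be as in Lemma 2. Inside $C$, we bound the total measure of the sets $A_i$ from above and that of the sets $A_i\setminus W_i$ from below.

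*Upper bound.* For $i\le n$, let $R_i$ be the event that $T_i$ has read all of $I$ by stage $t$. Let $R_{ij}\supseteq R_i$ be the event that $T_i$ ever reads all of $J_j$. Then $\sum_{i\le n}\lambda(R_i)=r$. Since step 3 never ends, for each $j$ we have
$$\sum_{i\le n}\lambda(R_{ij}\setminus R_i)=\lim_{t'\to\infty}r_{t'}(J_j)-r\le\frac1{4n}.$$
Now $A_i=W_i\cup R_i\cup\bigcup_j(R_{ij}\setminus R_i)$, and $\sum_{i\le n}\lambda(W_i)<\frac14$ by (3). Hence
$$\sum_{i\le n}\lambda(A_i)<\frac14+r+n\cdot\frac1{4n}=r+\frac12.$$
By Lemma 2,
$$\sum_{i\le n}\lambda(A_i\cap C)<2^{-n}\Bigl(r+\frac12\Bigr). \tag{4}$$

*Lower bound.* Each $v\in L$ has read all of $I$, so $[v]$ lies inside exactly one cell. The scores of all $2^n$ cells therefore add up to
$$\sum_{v\in L}\bigl(1-d(v)\bigr)\lambda[v]\ \ge\ r-\sum_{i\le n}2^{-i-2}\ \ge\ r-\frac14,$$
where we applied (2) at the root of each tree. Since $C$ has the largest score, $s(C)\ge2^{-n}(r-\frac14)$.

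If $v\in L$ belongs to $T_i$, then $[v]\subseteq A_i$, and $\lambda([v]\setminus W_i)\ge(1-d(v))\lambda[v]$ by (3). Within one tree these sets $[v]$ are disjoint. Summing over those contained in $C$ gives
$$\sum_{i\le n}\lambda\bigl((A_i\setminus W_i)\cap C\bigr)\ \ge\ s(C)\ \ge\ 2^{-n}\Bigl(r-\frac14\Bigr). \tag{5}$$

*Conclusion.* Subtracting (5) from (4) cancels $r$ and leaves
$$\sum_{i\le n}\lambda(W_i\cap C)<\frac34\,2^{-n}. \tag{6}$$
For the trees we did not watch, (3) gives
$$\sum_{i>n}\lambda(W_i)\le\sum_{i>n}2^{-i-2}=\frac14\,2^{-n}.$$
Thus $\lambda\bigl(C\cap\bigcup_iW_i\bigr)<2^{-n}=\lambda(C)$. Some $x\in C\subseteq U_k$ lies in no $W_i$, which proves Theorem 1. ∎

## 4. The betting game

In the *Betting game on open sets* [1], the Gambler builds countably many strategies, adding at most one bet per turn. He need not play computably. In each turn the Chooser names a clopen set, possibly empty, and the union of her sets must have measure less than $2^{-k}$. Bounds $h_1,h_2,\dots$ are fixed in advance. The Gambler wins if each named set is eventually covered by sequences on which, for some $i$, his $i$th strategy has exceeded $h_i$. Otherwise the Chooser wins.

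**Corollary 3.** *For $h_i=2^{i+3}$, the Chooser has a winning strategy that is computable from $k$ and the Gambler's moves so far.*

*Proof.* Form the trees $T_i$ from the Gambler's strategies as in Section 2, letting stage $t$ consist of the bets made in the first $t$ turns. The Chooser runs the algorithm of Section 3 and names the empty set while it waits. The analysis of that algorithm applies to any growing sequence of finite trees as in Section 2, computable or not. So her sets have total measure less than $2^{-k}$, and her last cell contains a sequence on which no strategy ever exceeds its bound. ∎

By (6), the first $n$ strategies stay within their bounds on a subset of the last cell of measure greater than $2^{-n-2}$, which exceeds $\sum_{i>n}1/h_i$. So the argument also proves the Key Proposition of [1], that the Chooser wins "with residue", without its restriction to conservative Gamblers.
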